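\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{\bf Thermal equilibrium of a photon gas in dS and AdS momentum spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all states of detailed balance of a photon gas whose
momenta lie in de Sitter (dS) or anti-de Sitter (AdS) space and are
composed by isometries. We choose no coordinatization and assume
neither isotropy nor associativity. On dS momentum space an
equilibrium exists if and only if the photons obey the
$\kappa$-Poincar\'e composition law, up to a rotation of the second
momentum. It is then a Gibbs distribution in the bicrossproduct
energy. With the metric counting of states, every dS model that has
an equilibrium therefore has the same thermodynamics and the same
maximal temperature, and we give its Bose--Einstein equation of state
in closed form. On AdS momentum space no composition law admits an
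equilibrium, and we obtain a sharp lower bound on the failure of
energy conservation in soft collisions. Gorji, Hosseinzadeh, Nozari
and Vakili proposed a general thermodynamical duality between the two
spaces. For a colliding gas its dS side is universal, while its AdS
side cannot be realized.
\vspace{5mm}
\end{abstract}

\section{Introduction}
The idea that momentum space is curved at the Planck scale goes back
to Born \cite{Born} and Snyder \cite{Snyder}. It returned with doubly
special relativity (DSR) \cite{DSR}, when the momenta of the
$\kappa$-Poincar\'e algebra \cite{MR} were recognized as coordinates
on de Sitter (dS) space \cite{KG-dS}. Models with anti-de Sitter
(AdS) momentum space followed \cite{AdS}. Since the curvature matters
only at high energy, a hot photon gas is a natural system on which to
compare these theories. Kowalski-Glikman found a limiting temperature
in the $\kappa$-Poincar\'e case \cite{KG-T}. Gorji, Hosseinzadeh,
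Nozari and Vakili \cite{GHNV0,GHNV} studied a Maxwell--Boltzmann gas
in the cosmological coordinates of both spaces. They obtained a
maximal temperature and pressure for dS, and a maximal internal
energy and entropy for AdS, and they suggested that this duality is a
common feature of the two geometries. Bose statistics has since been
treated in particular DSR models \cite{CGN,XYSZ}. In these works a
coordinate on momentum space is chosen as the energy of the Gibbs
factor. The recent analysis \cite{XYSZ} lists its additivity as a
modelling assumption and notes that another choice defines another
statistical model.

A gas reaches equilibrium through collisions, however, and the
exponent of the Gibbs factor must be a quantity whose sum they
conserve. In special relativity the classification of these collision
invariants leads to the J\"uttner distribution \cite{CK}. The same
principle has been applied to non-additive rules for a scalar energy
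\cite{BK,Biro}, where detailed balance can fail if several rules are
mixed \cite{HB}. On a maximally symmetric momentum space collisions
are governed by a composition law built from isometries, and there
are infinitely many such laws \cite{AGP,LP,CCR}. It is known that
isotropy together with associativity selects the $\kappa$-Poincar\'e
law on dS, whose bicrossproduct energy is additive, and that the
analogous associative construction is obstructed on AdS
\cite{CCR,ALP}. These results do not say whether the remaining laws,
such as those of Snyder type, allow a gas to be in equilibrium.

In this paper we answer that question for every smooth composition
law by isometries. We show that an equilibrium never exists on AdS,
and that on dS it exists only for the $\kappa$-Poincar\'e law, up to
rotations that have no thermodynamical effect. The dS energy used in
Refs. \cite{KG-T,GHNV} is thus derived, and it is the only one
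possible. The geometric steps adapt the Raychaudhuri equation
\cite{Ray} and Cartan's treatment of hypersurfaces with constant
principal curvatures \cite{Cartan} to data given only on the photon
mass shell.

\section{DSR theories}
We use the signature $(-+++)$ and set $\hbar=c=k_{_B}=1$. Both
momentum spaces are described by a four-vector $K^\mu$ and a number
$z$ with
\begin{equation}\label{M}
z^2+\lambda\,K\cdot K=1\,,\qquad
ds^2=dK\cdot dK+\lambda^{-1}dz^2\,,
\end{equation}
where $\lambda=l^2$ for dS and $\lambda=-l^2$ for AdS. The origin is
$o=(0,1)$. Where $z>0$ we use the $K^\mu$ as coordinates. The volume
element is $d^4K/z$, and the metric differs from the Minkowski metric
by $O(K^2)$. For tangent vectors at a point a dot denotes the metric
product, and the curvature tensor is
\begin{equation}\label{R}
R(X,Y)Z=\lambda\,[(Y\cdot Z)X-(X\cdot Z)Y]\,.
\end{equation}
The photon mass shell is the future light cone of the origin,
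\begin{equation}
{\mathcal N}=\{(p,1):\ p\cdot p=0,\ p^0>0\}\,,
\end{equation}
and we denote its points by $p$. Its rays $t\mapsto tk$ are affinely
parametrized null geodesics, and its tangent space at $tk$ is
$k^\perp$.

A composition law is a rule
\begin{equation}\label{law}
p\oplus q=\tau_p(q)\,,\qquad \tau_p(o)=p\,,\qquad \tau_o={\rm id}\,,
\end{equation}
where $\tau_p$ is an isometry that depends smoothly on $p$ in a
neighborhood of ${\mathcal N}\cup\{o\}$. This is the standard
geometric construction of a deformed relativistic kinematics
\cite{LP,CCR}. We impose no other condition on it.

For $p\in{\mathcal N}$, the linear map
\begin{equation}
\sigma_p(K,z)=\Big(K+\big[z-\tfrac{\lambda}{2}\,p\cdot K\big]p\,,\
z-\lambda\,p\cdot K\Big)
\end{equation}
preserves $z^2+\lambda K\cdot K$ and sends $o$ to $p$. Hence
$\tau_p=\sigma_p\Lambda_p$, with $\Lambda_p$ a proper orthochronous
Lorentz transformation. The Snyder law has $\Lambda_p=1$. The total
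momentum $(K,z)=p\oplus q$ of two photons is
\begin{equation}\label{total}
K=r+\gamma p\,,\quad z=1+\lambda s\,,\qquad
r=\Lambda_pq\,,\quad s=-p\cdot r\,,\quad \gamma=1+\tfrac12\lambda s\,,
\end{equation}
so that $m^2\equiv-K\cdot K=2\gamma s$. We shall need only pairs with
$s<s_0$, where $0<s_0<l^{-2}$ is arbitrarily small. In this range $s$
and $\gamma$ are smooth functions of $m^2$. For $m\neq0$, the pairs
with total momentum $K$ are
\begin{equation}\label{sphere}
p=\frac{K+me}{2\gamma}\,,\qquad q=\Lambda_p^{-1}\,\frac{K-me}{2}\,,
\qquad e\cdot K=0\,,\quad e\cdot e=1\,.
\end{equation}

\subsection{dS momentum space}
The cosmological, or bicrossproduct, coordinates on the region
$z+lK^0>0$ are
\begin{equation}\label{E}
E=l^{-1}\ln(z+lK^0)\,,\qquad \vec\rho=e^{-lE}\vec K\,,
\end{equation}
and the metric is $-dE^2+e^{2lE}d\vec\rho^{\;2}$. For a photon
$E=l^{-1}\ln(1+lp^0)$. The $\kappa$-Poincar\'e law is $\tau_p=L_p$,
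where
\begin{equation}\label{kappa}
L_p(E,\vec\rho\,)=\big(E(p)+E\,,\ \vec\rho(p)+e^{-lE(p)}\vec\rho\,\big)\,.
\end{equation}
Spatial rotations preserve $E$. Therefore
\begin{equation}\label{additive}
E(p\oplus q)=E(p)+E(q)\qquad\mbox{whenever}\qquad\tau_p=L_pR_p\,,
\end{equation}
with $R_p$ any rotation.

\subsection{AdS momentum space}
The cosmological energy of Refs. \cite{AdS,GHNV} is
\begin{equation}\label{Eads}
E_{_{\rm AdS}}=l^{-1}\arcsin(lK^0)=K^0+\tfrac16\,l^2(K^0)^3+\dots\,.
\end{equation}
It is bounded by $\pi/2l$, and the chart covers only the part
$p^0<l^{-1}$ of ${\mathcal N}$. To include such models we shall also
give a form of the AdS result that uses only an arbitrarily small
neighborhood of the origin.

\section{Statistical mechanics}
In a chart $(E,\vec\rho\,)$, the prescription of Refs.
\cite{GHNV0,GHNV} counts photon states in a volume $V$ with the
measure
\begin{equation}\label{measure}
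d\mu_p=\frac{2V}{(2\pi)^3}\,\theta(K^0)\,
|\partial_E{\mathcal C}|\,\delta({\mathcal C})\,\frac{d^4K}{z}\,,
\qquad{\mathcal C}=K\cdot K\,,\quad z>0\,,
\end{equation}
where we have included two polarizations. This prescription alone
cannot distinguish dS from AdS. To see this, take $E=h(K^0)$ and
$\vec\rho=\chi(K^0)\vec K$ on either space, with $h(0)=0$, $h'(0)=1$
and $h'>0$. With $u=p^0$, the density of states is
\begin{equation}
g(E)=\frac{V}{\pi^2}\,\frac{u^2}{h'(u)^2}
\left(1+\frac{u\chi'(u)}{\chi(u)}\right).
\end{equation}
Given any smooth positive $G$ with $G(0)=1$, put $J=(hh'/u)^2G(h)$
and $\ln\chi=\int_0^u(J-1)\,du/u$. Then $g=VE^2G(E)/\pi^2$, and the
range of $E$ is bounded or not as we please. A statement about the
geometry therefore requires a physical principle that fixes $E$.

That principle is detailed balance. Let $f>0$ be a continuous
occupation number on ${\mathcal N}$. Put $\varphi=\ln(1+1/f)$ for
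Bose--Einstein statistics and $\varphi=-\ln f$ for Maxwell--Boltzmann
statistics. We assume that binary collisions with $0<s<s_0$ occur
with a positive transition probability, equal for the direct and the
inverse process. The two processes balance, and the entropy
production in the $H$-theorem vanishes, exactly when
\begin{equation}\label{inv}
\varphi(p)+\varphi(q)=\varphi(p')+\varphi(q')\qquad
\mbox{whenever}\quad p\oplus q=p'\oplus q'\,,\quad0<s<s_0\,.
\end{equation}
Other processes can only add conditions. We call a continuous
solution of (\ref{inv}) a collision invariant. Equivalently, there is
a function $F$ with
\begin{equation}\label{F}
\varphi(p)+\varphi(q)=F(p\oplus q)\,.
\end{equation}
We show below that $\varphi$ extends continuously to $o$. By an {\it
equilibrium} we mean a distribution for which $\varphi$ is a
collision invariant that attains its infimum over ${\mathcal
N}\cup\{o\}$ on a nonempty bounded set. This mild condition holds if
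$f\to0$ as $p^0\to\infty$. It also holds for a Gibbs distribution at
positive temperature in any energy that vanishes at $o$ and is
positive on ${\mathcal N}$, including a bounded one.

\subsection{Regularity of collision invariants}
We first show by averaging that a collision invariant is smooth on
${\mathcal N}$. A collision is specified by $p$, $q$ and the
direction $\vec n$ of $p'$. With $\nu=(1,\vec n)$, the relation
$K\cdot p'=-s$ gives
\begin{equation}
p'=\frac{s\,\nu}{-K\cdot\nu}\,,\qquad q'=\tau_{p'}^{-1}(p\oplus q)\,.
\end{equation}
When $\vec n$ is the direction of $p$ we have $q'=q$ for all $q$. So,
given $p$ and $q$, the matrix $\partial q'/\partial q$ is invertible
for some nearby $\vec n$ with $p\cdot\nu\neq0$. Under $q\to tq$,
equation (\ref{total}) gives $1/p'^0={\rm const}-p\cdot\nu/(ts)$,
which has a nonzero derivative in $t$. Thus both maps $(q,\vec
n)\mapsto p'$ and $(q,\vec n)\mapsto q'$ have rank three at this
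point. We average $\varphi(p)=\varphi(p')+\varphi(q')-\varphi(q)$
over $(q,\vec n)$ with a smooth weight supported close to it. In the
first term we may take $p'$ as three of the five integration
variables, and in the second term $q'$. Then $p$ appears only in
smooth kernels, and $\varphi$ is smooth near $p$.

Next, $(\vec K,m^2)$ are coordinates on momentum space near any point
of ${\mathcal N}$. In (\ref{sphere}) choose $e=(0,\vec e\,)$, with
$\vec e\perp\vec K$ a smooth local function of $\vec K$. Then
$\varphi(p)+\varphi(q)$ is a smooth function of $(\vec K,m)$ for
small real $m$, and by (\ref{inv}) it is even in $m$. By Whitney's
theorem \cite{Whitney}, a smooth function that is even in one
variable is a smooth function of the square of that variable and of
the others. Hence $F$ extends smoothly across ${\mathcal N}$, and
(\ref{F}) holds also at $s=0$ by continuity.

Finally, fix $p\in{\mathcal N}$. The right-hand side of
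$\varphi(q)=F(\tau_pq)-\varphi(p)$ is smooth for $q$ in a full
neighborhood of $o$. After subtracting a constant we therefore have
\begin{equation}\label{taylor}
\varphi(q)=b\cdot q+\tfrac12\,q\cdot Hq+O(q^3)\,,\qquad
F=\varphi\ \ \mbox{on}\ {\mathcal N}\,,
\end{equation}
with a vector $b$ and a symmetric operator $H$.

\subsection{Soft photons}
For a vector $Y$ at the origin, let $\hat Y$ be the vector field with
value $d\tau_p(Y)$ at $p$. Operators are transported in the same way.
Define
\begin{equation}\label{omega}
\omega(X)Y=\nabla_X\hat Y\big|_o\,,\qquad AX=\omega(X)\,b\,.
\end{equation}
Each $\omega(X)$ is antisymmetric, because $\tau_p$ is an isometry.
The Killing field $\partial_t\tau_{tX}|_{t=0}$ has the value $X$ and
the derivative $\omega(X)$ at $o$, so its components are
$zX+\omega(X)K$.

Let the first photon be soft. We put $p=tk$ in (\ref{F}) and
differentiate at $t=0$, which gives $b\cdot k=dF_q(k+\omega(k)q)$.
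Both sides are linear in $k$, so $k$ may be replaced by any vector
$X$. If $X\cdot q=0$, the argument of $dF_q$ is tangent to ${\mathcal
N}$, and hence
\begin{equation}\label{soft}
d\varphi_q\big(X+\omega(X)q\big)=b\cdot X\qquad\mbox{for all}\quad
X\in q^\perp.
\end{equation}
This equation has three consequences.

(i) {\it The vector $b$ determines $\varphi$.} At $q=tk$, the map
$X\mapsto X+t\,\omega(X)k$ sends $k^\perp$ to itself. Its determinant
is a polynomial in $t$ equal to $1$ at $t=0$, so it is invertible for
all but finitely many $t$. Two smooth solutions of (\ref{soft}) that
have the same $b$ and vanish at $o$ therefore agree along every ray,
as far as both are defined. In particular $b=0$ implies $\varphi=0$.

(ii) {\it The operator $A$ is symmetric and $Ab=0$.} The term of
order $t$ in (\ref{soft}) at $q=tk$ gives $k\cdot(H-A)X=0$ for all
$X\in k^\perp$. Every null vector is thus an eigenvector of the
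transpose of $H-A$. Finitely many proper subspaces cannot cover the
cone, so $H-A$ is a multiple of the identity. Hence $A$ is symmetric
and $k\cdot Hk=k\cdot Ak$ for null $k$. Since $b\cdot
AX=b\cdot\omega(X)b=0$ for all $X$, we also have $Ab=0$.

(iii) {\it In an equilibrium $b$ is timelike and past-directed.}
Suppose that $b$ is a multiple of some $k\in{\mathcal N}$. Then
$\varphi$ vanishes on the whole ray through $k$. For $b=0$ this is
(i). Otherwise $\omega(k)k\propto Ab=0$, and (\ref{soft}) with $X=k$
gives $d\varphi_{tk}(k)=0$. Now, if the minimum of $\varphi$ were
attained at $q\in{\mathcal N}$, then $d\varphi_q=0$, and (\ref{soft})
would give $b\propto q$. The minimum would be attained on an
unbounded ray, which is excluded. So it is attained only at $o$, and
$\varphi>0$ on ${\mathcal N}$. It follows that $b\cdot k\geq0$ for
all $k\in{\mathcal N}$ and that $b$ is neither zero nor null, as
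claimed.

From now on let $\varphi$ be any collision invariant whose $b$ is
timelike and past-directed. We rescale it so that $b\cdot b=-1$ and
choose the Lorentz frame in which $b\cdot q=q^0$. The projector onto
$b^\perp$ is $\Pi X=X+(b\cdot X)b$.

Now let the second photon be soft. The curve $t\mapsto\tau_p(tk)$ is
a geodesic with initial tangent $\hat k$, and along it
$F=\varphi(p)+\varphi(tk)$. We differentiate once and twice at $t=0$
and use (ii). A quadratic form that vanishes on null vectors is a
multiple of the metric, so at every $p\in{\mathcal N}$
\begin{equation}\label{jets}
{\rm grad}\,F=\hat b\,,\qquad\nabla_X\,{\rm grad}\,F=\hat AX+c(p)X
\end{equation}
for some number $c(p)$. For $X$ tangent to ${\mathcal N}$ this says
$\nabla_X\hat b=\hat AX+cX$. We contract with $\hat b$, which has
constant norm and is annihilated by $\hat A$, and find $c\,X\cdot\hat
b=0$. Taking $X$ null gives $c=0$. Thus $\nabla_X\hat b=\hat AX$
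along ${\mathcal N}$, and the Ricci identity with (\ref{R}) becomes
\begin{equation}\label{codazzi}
(\nabla_X\hat A)Y-(\nabla_Y\hat A)X
=\lambda\,[(Y\cdot\hat b)X-(X\cdot\hat b)Y]
\end{equation}
for $X,Y$ tangent to ${\mathcal N}$.

Both sides of (\ref{codazzi}) are smooth tensors near $o$, and at $o$
we have $\nabla_X\hat A=[\omega(X),A]$ by (\ref{omega}). Letting
$p\to o$ along the ray through $k$, we obtain
\begin{equation}
[\omega(X),A]Y-[\omega(Y),A]X=\lambda\,[(Y\cdot b)X-(X\cdot b)Y]
\end{equation}
for $X,Y\in k^\perp$. Every spacelike plane is orthogonal to some
null $k$. This bilinear identity therefore holds on an open set of
pairs $(X,Y)$, and hence for all of them. With $Y=b$ it reads
\begin{equation}\label{riccati}
A^2+[\omega(b),A]=\lambda\,\Pi\,.
\end{equation}
The symmetric operator $A$ is diagonalizable on the Euclidean space
$b^\perp$. The commutator has zero expectation value in each
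eigenvector, so the three real eigenvalues satisfy
\begin{equation}\label{eigen}
a_1^2=a_2^2=a_3^2=\lambda\,.
\end{equation}

\subsection{AdS momentum space}
For $\lambda=-l^2$, equation (\ref{eigen}) has no solution. {\it
There is no equilibrium on AdS momentum space, for any composition
law} (\ref{law}). The trace of (\ref{riccati}) has the form of the
Raychaudhuri equation for an irrotational geodesic flow with constant
expansion, and the focusing of timelike geodesics in AdS forbids such
a flow.

We can also find the size of the obstruction, by an independent
calculation near $o$. Let ${\mathcal E}$ be any smooth function that
obeys the correspondence principle ${\mathcal E}=K^0+O(K^2)$. We do
not assume that it is conserved. Define $b$, $H$ and $A$ for it as in
(\ref{taylor}) and (\ref{omega}). For $x>y>0$ take
\begin{equation}
k=\epsilon x\,(1,\vec n)\,,\qquad r=\epsilon y\,(1,\vec n')\,,\qquad
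K=k+r\,.
\end{equation}
The pair $p=k/\gamma$, $q=\Lambda_p^{-1}r$ has total momentum $K$,
and so has the pair with $k$ and $r$ exchanged. Let $\Delta$ be the
sum of the energies of the first pair minus that of the second.

We have $p=k+\frac\lambda2(k\cdot r)k+O(\epsilon^5)$ and
$\Lambda_p=1+\omega(k)+O(\epsilon^2)$. Write
$\Lambda_pb=b+Ak+Q(k)+O(\epsilon^3)$, with $Q$ quadratic. Since
$\Lambda_p$ preserves the norm, $2\,b\cdot Q(k)=-Ak\cdot Ak$. Using
$b\cdot q=\Lambda_pb\cdot r$, we find
\begin{align}\label{expand}
{\mathcal E}(p)+{\mathcal E}(q)={}&{\mathcal E}(k)+{\mathcal E}(r)
+Ak\cdot r\nonumber\\
&+\tfrac\lambda2(k\cdot r)k^0+Q(k)\cdot r-Hr\cdot\omega(k)r
+O(\epsilon^4)\,.
\end{align}
If $A$ is not symmetric, $\Delta$ is already of order $\epsilon^2$
for an open set of directions. If it is symmetric, then
$\omega(b)b=Ab=0$, so $\omega(b)$ generates a spatial rotation. We
average over $\vec n$ and $\vec n'$, using $\langle k\rangle=-\epsilon
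xb$ and $\langle r\rangle=-\epsilon yb$. The three cubic terms in the
second line of (\ref{expand}) give $-\frac12\lambda\epsilon^3x^2y$,
$\frac16\epsilon^3x^2y\,{\rm tr}A^2$ and zero, the last because
${\rm tr}\,[H\omega(b)]=0$. Therefore
\begin{equation}
\langle\Delta\rangle=\tfrac16\,\epsilon^3xy(x-y)\,
({\rm tr}A^2-3\lambda)+O(\epsilon^4)\,,\qquad{\rm tr}A^2\geq0\,.
\end{equation}
On AdS, for every composition law and every energy function, we
conclude that
\begin{equation}\label{bound}
\liminf_{\epsilon\to0}\ \epsilon^{-3}\langle|\Delta|\rangle\ \geq\
\tfrac12\,l^2\,xy(x-y)\,.
\end{equation}
The bound is sharp. For the Snyder law (\ref{expand}) gives
$\Delta=\frac12l^2\epsilon^3xy(x-y)(1-\vec n\cdot\vec
n')+O(\epsilon^4)$, and equality holds. In particular, the energy
(\ref{Eads}) fails to be conserved no later than at the order at
which it first differs from the energy of special relativity.

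\subsection{dS momentum space}
For $\lambda=l^2$ each eigenvalue is $\pm l$. We first show that the
signs agree. If they did not, we would have $AX=a[\Pi X-2(w\cdot
X)w]$, with $a=\pm l$ and a unit vector $w\perp b$. For $X$ tangent
to ${\mathcal N}$, the relation $\nabla_X\hat b=\hat AX$ then implies
\begin{equation}\label{dw}
\nabla_X\hat w=v(X)-a(X\cdot\hat w)\,\hat b\,,\qquad
v(X)\perp\hat b,\hat w\,.
\end{equation}
For $Z\perp\hat b$, differentiation of $\hat A$ gives
\begin{align}
Z\cdot(\nabla_X\hat A)Y&=l^2(Y\cdot\hat b)(X\cdot Z)-2a\,B(X,Y,Z)\,,
\nonumber\\
B(X,Y,Z)&=(v(X)\cdot Y)(\hat w\cdot Z)+(\hat w\cdot Y)(v(X)\cdot Z)\,.
\end{align}
The first term accounts for the right-hand side of (\ref{codazzi}),
so $B$ is symmetric in $X$ and $Y$. The projector $\hat\Pi$
identifies the tangent space of ${\mathcal N}$ with $\hat b^\perp$.
On this space $B$ is also symmetric in $Y$ and $Z$, and so it is
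totally symmetric. It vanishes when $Y$ and $Z$ are both parallel to
$\hat w$ or both orthogonal to it. Among any three vectors taken from
an adapted basis, two are of the same kind. Hence $B=0$ and $v=0$.

Now choose tangent vectors with $\hat\Pi Y=\hat w$ and $\hat\Pi X=Z$,
where $Z$ is a unit vector orthogonal to $\hat b$ and $\hat w$.
Equation (\ref{dw}) with $v=0$ gives
\begin{equation}
Z\cdot R(X,Y)\hat w=-a\,(Y\cdot\hat w)(Z\cdot\hat AX)
+a\,(X\cdot\hat w)(Z\cdot\hat AY)=-l^2\,,
\end{equation}
whereas (\ref{R}) gives $+l^2$. This contradiction shows that
$A=a\Pi$ with $a=\pm l$.

For $X\in q^\perp$ we then have $b\cdot\omega(X)q=-AX\cdot
q=-a\,q^0\,b\cdot X$. It follows that $-a^{-1}\ln(1-aq^0)$ solves
(\ref{soft}), and by (i) it equals $\varphi$ wherever $aq^0<1$. For
$a=l$ it diverges at $q^0=l^{-1}$, while $\varphi$ is continuous on
the whole mass shell. Thus $a=-l$, and
\begin{equation}\label{solution}
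\varphi(q)=l^{-1}\ln(1+lq^0)=E(q)\,.
\end{equation}

The composition law is now fixed as well. Since $F=E$ on ${\mathcal
N}$, equation (\ref{jets}) shows that $\hat b-{\rm grad}\,E$ is
normal to ${\mathcal N}$. It is therefore a multiple of the null
generator $p$. Both $\hat b$ and ${\rm grad}\,E$ have squared norm
$-1$, and the derivative of $E$ along the generator is not zero, so
the multiple vanishes. The isometry $L_p$ shifts $E$ by a constant,
so it too carries $b$ to ${\rm grad}\,E$. Hence $L_p^{-1}\tau_p$
fixes $o$ and $b$, and it is a rotation.

It remains to look for further invariants. Let $\tilde\varphi$ be
one, normalized as in (\ref{taylor}), with an arbitrary vector
$\tilde b$. For small $\epsilon$, the invariant
$E+\epsilon\tilde\varphi$ has the timelike vector
$b_\epsilon=b+\epsilon\tilde b$. By what we have just proved, the
trace of $X\mapsto\omega(X)b_\epsilon$ is
$-3l\,(-b_\epsilon\cdot b_\epsilon)^{1/2}$. This trace is an affine
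function of $\epsilon$, which requires $(b\cdot\tilde b)^2+\tilde
b\cdot\tilde b=0$, that is $\Pi\tilde b=0$. By (i), $\tilde\varphi$
is a multiple of $E$. Equation (\ref{additive}) supplies the
converse, and the classification is complete:

\medskip\noindent{\it A photon gas with a composition law
(\ref{law}) on dS or AdS momentum space has an equilibrium if and
only if the space is dS and, in some Lorentz frame, $\tau_p=L_pR_p$
for all $p\in{\mathcal N}$, with $R_p$ a rotation. In that case the
collision invariants are exactly the functions $\alpha+\beta E$, with
$E$ given by (\ref{E}), and the equilibria have $\beta>0$.}
\medskip

For example, the Snyder law has $A=0$ and admits no equilibrium on
either space. Even the $\kappa$-Poincar\'e law has no analogue of the
moving J\"uttner distribution. This does not conflict with the
relativity principle. A boost acts on the second photon of a pair in
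a way that depends on the first \cite{CCR}, so it need not preserve
the absence of correlations.

\section{Thermodynamics}
With $T=1/\beta$, every Bose--Einstein equilibrium has the form
\begin{equation}\label{f}
f=\frac{1}{e^{\alpha+E/T}-1}
=\frac{1}{e^\alpha(1+lp^0)^{1/lT}-1}\,,\qquad\alpha\geq0\,.
\end{equation}
No counting of states was used to obtain it. The tail is a power of
the affine momentum $p^0$. The only Lorentz-invariant measure on
${\mathcal N}$ is $d^3p/p^0$, up to a factor, and $f$ is integrable
with respect to it if and only if
\begin{equation}\label{Tmax}
T<T_{\max}=\frac{1}{2l}\,.
\end{equation}

For the thermodynamical potentials we adopt the measure
(\ref{measure}). It depends on the chart only through the vector
field $\partial_E$. The collisions have fixed $E$, and we take the
field that the metric associates with it, $\partial_E=-{\rm
grad}\,E$, as in the dS model of Ref. \cite{GHNV}. From $z=\cosh
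lE-\frac12l^2\rho^2e^{lE}$ we get $\partial_Ez=l(z-e^{-lE})$. Since
${\mathcal C}=(1-z^2)/l^2$, this gives $|\partial_E{\mathcal
C}|=2p^0e^{-lE}$ on ${\mathcal N}$. With $dp^0=e^{lE}dE$, the density
of states and the single-particle partition function
are\footnote{The expression printed in Ref. \cite{GHNV} has a further
factor $(1-3lT)^{-1}$, which arises if the Jacobian
$d\rho/dE=e^{-lE}$ is omitted. The value $T_{\max}=1/2l$ stated there
is the correct one for the measure defined there.}
\begin{equation}\label{Z1}
g(E)=\frac{V}{\pi^2l^2}\,(e^{lE}-1)^2\,,\qquad
{\mathcal Z}_1(T)=\frac{2VT^3}{\pi^2(1-lT)(1-2lT)}\,.
\end{equation}
The integral defining ${\mathcal Z}_1$ converges precisely in the
range (\ref{Tmax}). The expansion
$\ln\Xi=\sum_{j\geq1}e^{-j\alpha}{\mathcal Z}_1(T/j)/j$ of the grand
partition function then gives
\begin{align}
P&=\frac{2T^4}{\pi^2}\sum_{j=1}^\infty
\frac{e^{-j\alpha}}{j^2(j-lT)(j-2lT)}\,,\label{P}\\
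\frac NV&=\frac{2T^3}{\pi^2}\sum_{j=1}^\infty
\frac{e^{-j\alpha}}{j\,(j-lT)(j-2lT)}\,.\label{N}
\end{align}
The terms with $j=1$ are the Maxwell--Boltzmann results. The
rotations $R_p$ do not appear, so these formulas hold for every law
that admits an equilibrium.

Suppose first that the number of photons is fixed. Comparing the two
series term by term gives $PV<NT$, and a condensate would only add to
$N$. As $T\to T_{\max}$ at fixed density, the first term of (\ref{N})
forces $e^{-\alpha}=O(1-2lT)$. The terms with $j\geq2$ then tend to
zero, and $PV/NT\to1$. Therefore
\begin{equation}\label{Pmax}
\sup_TP=\frac{N}{2lV}\,,
\end{equation}
so the maximal pressure of Ref. \cite{GHNV} holds also for Bose
statistics.

For black-body radiation $\alpha=0$. With $x=lT$ we use
\begin{equation}
\frac{1}{j^2(j-x)(j-2x)}=\frac{1}{2x^2j^2}
+\frac{1}{4x^3}\left(\frac3j-\frac4{j-x}+\frac1{j-2x}\right)
\end{equation}
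to sum (\ref{P}) in terms of the digamma function $\psi$:
\begin{equation}\label{blackbody}
P=\frac{T^2}{6l^2}+\frac{T}{2\pi^2l^3}
\Big[4\psi(1-lT)-\psi(1-2lT)-3\psi(1)\Big]\,.
\end{equation}
The entropy and internal energy are $S=V\,dP/dT$ and $U=TS-PV$. At
low temperature $P=\pi^2T^4/45+6\zeta(5)\,lT^5/\pi^2+O(l^2T^6)$,
which reproduces the Stefan--Boltzmann law. Near the maximal
temperature,
\begin{equation}
P\simeq\frac{1}{4\pi^2l^4(1-2lT)}\,,\qquad
\frac UV\simeq\frac{1}{4\pi^2l^4(1-2lT)^2}\,,\qquad S\simeq2lU\,.
\end{equation}
The bound (\ref{Pmax}) is thus a consequence of fixing $N$, and
black-body radiation has no maximal pressure.

The counting of states is a physical input on which the literature
differs \cite{XYSZ}, and its effect is easy to isolate. If $g$ is
multiplied by a weight that behaves as $(p^0)^\vartheta$ at large
momentum, with $\vartheta>-2$, the maximal temperature becomes
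$1/[(2+\vartheta)l]$. It disappears for $\vartheta\leq-2$, as for the
flat measure $d^3\rho$, which has $\vartheta=-3$. The classification
of the previous section, the bound (\ref{bound}) and the distribution
(\ref{f}) are independent of this choice. Table~\ref{tab:1} collects
the results.

\begin{table}
\caption{\label{tab:1} Equilibrium of a photon gas for all
composition laws by isometries of dS and AdS momentum spaces,
compared with special relativity (SR). The last two columns use the
density of states (\ref{Z1}) in the dS case.}\vspace{0.2cm}
\centering\small
\begin{tabular}{lcccc}
&Equilibrium&Photon energy&Maximal&Maximal pressure\\
&&&temperature&at fixed $N$\\
\hline
SR&Yes&$p^0$&No&No\\
dS, $\tau_p=L_pR_p$&Yes&$l^{-1}\ln(1+lp^0)$&$1/2l$&$N/2lV$\\
dS, any other law&No&--&--&--\\
AdS, any law&No&--&--&--
\end{tabular}
\end{table}

\section{Summary and conclusions}
If the energy of a photon is identified with a freely chosen
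coordinate, dS and AdS momentum spaces can produce the same densities
of states, and their thermodynamics says nothing about the sign of
the curvature. We have removed this freedom by requiring detailed
balance in binary collisions, and have solved that condition for all
smooth composition laws by isometries.

On dS momentum space the existence of a single equilibrium state
forces the $\kappa$-Poincar\'e law on the photon shell, up to
rotations, and it forces the bicrossproduct energy in the Gibbs
factor. Isotropy of the equilibrium is a consequence. With the metric
counting of states, the maximal temperature and the maximal pressure
at fixed photon number found in Ref. \cite{GHNV} for one model hold
for every dS model that has an equilibrium, with either statistics.
On AdS momentum space there is no equilibrium, and every candidate
energy is changed by soft collisions at least by the amount
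(\ref{bound}). The Gibbs states that gave a maximal internal energy
and entropy are not in detailed balance under any of these laws, so
the proposed duality does not hold for a colliding gas.

Our conclusions concern gases described by occupation numbers with
ordinary statistics. They do not cover correlated or braided
multiparticle states, or composition laws that are not isometries. A
gas without an exact equilibrium may still be approximately thermal
for $lT\ll1$. Its long-time evolution depends on the collision rates
and has not been determined here.

\end{document}
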